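\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\actdim}{\operatorname{actdim}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\title{Geodesic Cones and the Action Dimension\\ of Lattices in Euclidean Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreve proved that a cocompact lattice in a thick $n$-dimensional Euclidean
building has no proper action on a contractible manifold of dimension less than
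$2n$. We give a short proof. Its one construction takes place in a spherical
building: cone the link of a vertex to that vertex and to two of its opposites.
The same construction shows that no thick $k$-dimensional spherical building
embeds in $\R^{2k}$.
\end{abstract}

\section{Introduction}

For a discrete group $\Gamma$, the \emph{action dimension} $\actdim(\Gamma)$ is
the least $m$ such that some contractible $m$-manifold carries a properly
discontinuous $\Gamma$-action. Upper bounds come from thickening a classifying
space to a manifold. As for lower bounds, Davis and Okun \cite{do} conjectured
that a nonzero $L^2$-Betti number in degree $n$ forces $\actdim(\Gamma)\ge 2n$.
This led Schreve to the following theorem, which we reprove here.

\begin{theorem}[Schreve \cite{schreve}]\label{main}
Let $\Gamma$ act properly and cocompactly on a thick Euclidean building of
dimension $n$. Then $\actdim(\Gamma)\ge 2n$, with equality when $\Gamma$ is
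torsion-free.
\end{theorem}

By the work of Bestvina, Kapovich and Kleiner \cite{bkk}, the problem is to find,
at infinity in the building, a complex which is obstructed from embedding in
$\R^{2n-2}$. We use the most classical such complex, the join $K_n$ of $n$ sets of
three points. We do not embed it, but only map it so that disjoint simplices have
disjoint images. This weaker condition is easy to carry through an induction: a
map of $K_{n-1}$ to the link of a vertex in a spherical building extends to $K_n$
by coning along geodesics to three points. Since the induction needs only three
chambers on each panel, it applies to finite buildings as well.

\begin{theorem}\label{nonembed}
No thick spherical building of dimension $k$ embeds in $\R^{2k}$.
\end{theorem}

For finite buildings, Tancer and Vorwerk \cite{tv} proved this in dimension one, in
type $A$ and for some families of type $B$. Schreve \cite{schreve} proved it when
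the chambers opposite a given chamber support a nonzero top-dimensional
$\mathbb{Z}_2$-cycle.

We know of two earlier routes to Theorem \ref{main}, and both end with an appeal
to \cite{bkk}. Schreve glues together bending homeomorphisms of apartments to
embed a partially doubled complex of opposite chambers. He uses infinite thickness
to find a cycle in the opposite complex, and then applies the computation of the
van Kampen obstruction for octahedralizations in \cite{ados}. Alternatively, one
can use the theorem of Bensaid and Nguyen \cite{bn} that the building contains a
bi-Lipschitz copy of a product of $n$ trivalent trees. That stronger geometric
statement requires a special configuration of walls and metric estimates for
projections to their cross sections. Here either argument is replaced by the
elementary Lemmas \ref{two} and \ref{disjoint}.

Two ideas in the construction have precedents. Maps of $K_n$ to a building which
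keep disjoint simplices apart are the tool of \cite{tv}, where they are built from
configurations of atoms in a poset. Geodesic cones from the link of a vertex to two
of its opposites were used by Schulz \cite{schulz} to produce spheres in hemisphere
complexes. Our observation is that these two cones, together with the star of the
vertex, supply the next join factor of $K_n$.

Section \ref{vk} proves the case of the criterion of \cite{bkk} that we need; a
reader who knows that paper needs only Definition \ref{almost} and the statement of
Theorem \ref{criterion}. Section \ref{sb} contains the construction, and Section
\ref{lattices} deduces Theorem \ref{main}.

\section{The van Kampen--Flores Complex}\label{vk}

All maps are continuous. Manifolds have no boundary, which loses nothing since an
action can be restricted to the interior.

\begin{definition}\label{almost}
Let $T=\{0,1,2\}$, and let $K_n=T*\dots*T$ be the join of $n$ copies of $T$. A map
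$f$ from $K_n$ to a space is an \emph{almost embedding} if
$f(\sigma)\cap f(\tau)=\emptyset$ whenever $\sigma$ and $\tau$ are disjoint closed
simplices.
\end{definition}

Write the points of the infinite cone $\Cone(K_n)$ as $tx$, with $x\in K_n$ and
$t\ge0$. The \emph{deleted join} of $K_n$ is the subspace
\[
D_n=\{(sx,ty) : s+t=1,\ x \text{ and } y \text{ lie in disjoint simplices}\}
\]
of $\Cone(K_n)\times\Cone(K_n)$, with the involution exchanging the coordinates.
The space $D_1$ is a hexagon, on which the involution is a half turn. Disjointness
of simplices is tested separately in each factor $T$, so $D_n$ is the join of $n$
such hexagons. Thus $D_n$ is the sphere $S^{2n-1}$ with the antipodal involution.
This observation goes back to Flores; see \cite[Section 5.5]{mat}.

\begin{lemma}\label{bu}
Let $M$ be a contractible $m$-manifold. If a map $g:\Cone(K_n)\to M$ satisfies
$g(a)\ne g(b)$ for all $(a,b)\in D_n$, then $m\ge 2n$.
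\end{lemma}

\begin{proof}
For $M=\R^m$ this is the Borsuk--Ulam theorem, and the usual proof works in
general. The space $\mathcal C(M)$ of unordered pairs of distinct points of $M$ is
homotopy equivalent to $\R P^{m-1}$ \cite[Lemma 6]{bkk}. Let
$w\in H^1(\mathcal C(M);\mathbb Z_2)$ be the class of its double cover by ordered
pairs. The equivariant map $(a,b)\mapsto(g(a),g(b))$ on $D_n$ descends to a map
$\R P^{2n-1}\to\mathcal C(M)$ which pulls $w$ back to the generator. Hence
$w^{2n-1}\ne0$, and $2n-1\le m-1$.
\end{proof}

The next theorem is a special case of the results of \cite{bkk}. We follow their
argument, with Lemma \ref{bu} in place of their Linking Lemma. The group may have
torsion.

\begin{theorem}[Bestvina--Kapovich--Kleiner]\label{criterion}
Let $\Gamma$ act properly and cocompactly by simplicial isometries on a locally
finite $\mathrm{CAT}(0)$ simplicial complex $X$. If there is an almost embedding
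$f$ of $K_n$ in the visual boundary $\partial X$, then $\actdim(\Gamma)\ge 2n$.
\end{theorem}

\begin{proof}
Let $\Gamma$ act properly on a contractible manifold $M$.

\emph{A map $X\to M$ with uniformly bounded fibers.}
Let $Q\subset X$ be a finite subcomplex containing a simplex from each orbit. For
each simplex $e$ choose $\gamma_e\in\Gamma$ with $e\subset\gamma_eQ$. We construct,
one skeleton at a time, a map $\varphi:X\to M$ and a compact set $C\subset M$ with
\[
\varphi(e)\subset\gamma_eC \quad\text{for every simplex } e.
\]
On vertices, put $\varphi(e)=\gamma_ez$ and $C=\{z\}$ for some $z\in M$. Suppose
that $\varphi$ and $C$ have been found for the $(k-1)$-skeleton, and let $e$ be a
$k$-simplex. For each face $e'$ of $e$, the element $\gamma_e^{-1}\gamma_{e'}$ lies
in the finite set $S=\{\gamma:\gamma Q\cap Q\ne\emptyset\}$. So
$\varphi(\partial e)\subset\gamma_eSC$. Let $C'$ be the compact set swept out by
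$SC$ during a contraction of $M$. Then $\varphi$ extends over each $k$-simplex $e$
with values in $\gamma_eC'$, and we replace $C$ by $C'$.

If $\varphi(p)=\varphi(q)$ with $p\in e$ and $q\in e'$, then
$\gamma_e^{-1}\gamma_{e'}$ lies in the finite set
$E=\{\gamma:\gamma C\cap C\ne\emptyset\}$. So $p,q\in\gamma_eEQ$, and
$d(p,q)\le R:=\diam(EQ)$.

\emph{A map $\Cone(K_n)\to X$.}
Fix $o\in X$, and let $h(tx)$ be the point at distance $t$ from $o$ on the ray to
$f(x)$. We claim that for some $r>0$,
\[
d(h(ra),h(rb))>R\quad\text{for all }(a,b)\in D_n .
\]
If not, there are points $h(s_lx_l)$ and $h(t_ly_l)$ at distance at most $R$, with
$s_l+t_l\to\infty$ and with $x_l,y_l$ in disjoint simplices. Since
$|s_l-t_l|\le R$, both $s_l$ and $t_l$ tend to infinity. Pass to a subsequence so
that $x_l\to x$ and $y_l\to y$ within a fixed pair of disjoint simplices. Then
$h(s_lx_l)\to f(x)$ and $h(t_ly_l)\to f(y)$ in $X\cup\partial X$. Sequences at
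bounded distance have the same limit at infinity, so $f(x)=f(y)$, a contradiction.

Lemma \ref{bu} now applies to $g(a)=\varphi(h(ra))$ and gives $\dim M\ge2n$.
\end{proof}

\section{Spherical Buildings}\label{sb}

A \emph{panel} of a building is a codimension-one face of a chamber, and
\emph{thick} means that every panel lies in three or more chambers. In particular,
a thick $0$-dimensional spherical building is a set with at least three points.

Let $\B$ be a thick spherical building of dimension $k\ge1$, topologized as a
simplicial complex. We use only the following textbook facts; see
\cite[Chapters 4 and 12]{ab} and \cite[Theorem II.10A.4]{bh}.

\begin{itemize}
\item Any two simplices of $\B$ lie in a common apartment.
\item The link of a vertex is a thick spherical building of dimension $k-1$.
\item There is a $\mathrm{CAT}(1)$ metric $d$ on $\B$ in which every apartment is
an isometrically embedded unit $k$-sphere, tiled by spherical simplices. Points
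$p,q$ with $d(p,q)<\pi$ are joined by a unique geodesic $[p,q]$, which is therefore
the short great-circle arc in any apartment containing them.
\end{itemize}

Two points are \emph{opposite} if their distance is $\pi$.

\begin{lemma}\label{two}
Every vertex $v$ of $\B$ has two distinct opposite points $v_1,v_2$.
\end{lemma}

\begin{proof}
Take a chamber $C$ containing $v$. Let $P$ be the panel of $C$ not containing $v$,
and let $p$ be the barycenter of $P$. By thickness, $P$ lies in two further chambers
$C_1,C_2$. Let $v_i$ be the antipode of $v$ in an apartment containing $C$ and
$C_i$. In that apartment, the half great circle from $v$ through $p$ to $v_i$
crosses $P$ transversally. Hence $d(p,v_i)<\pi$, and $[p,v_i]$ leaves $p$ through
the interior of $C_i$. So $[p,v_1]\ne[p,v_2]$, and uniqueness of geodesics gives
$v_1\ne v_2$.
\end{proof}

\subsection{Geodesic cones}

Fix $v,v_1,v_2$ as in Lemma \ref{two}, and put $v_0=v$. Let $L$ be the link of $v$,
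regarded as a subcomplex of $\B$. The closed star of $v$ is the cone $v*L$. Its cone
lines are the segments $[v,x]$ for $x\in L$, so two distinct such segments meet
only at $v$.

Let $x$ lie in a simplex $\alpha$ of $L$, and let $i\in\{1,2\}$. In an apartment
containing $v*\alpha$ and $v_i$, the points $v$ and $v_i$ are antipodal and $x$ is
neither of them. Therefore
\begin{equation}\label{half}
0<d(v,x)<\pi,\quad\text{and}\quad [v,x]\cup[x,v_i]\text{ is a geodesic of length }\pi .
\end{equation}
So the segments $[x,v_0]$, $[x,v_1]$, $[x,v_2]$ are all defined. The same apartments
show that they vary continuously with $x\in\alpha$.

\begin{lemma}\label{disjoint}
If $x,y\in L$ are distinct and $i,j\in T$ are distinct, then
$[x,v_i]\cap[y,v_j]=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $p$ lies on both segments. Since $v_i\ne v_j$, we may assume that
$p\ne v_i$. Then $0<d(v,p)<\pi$ by \eqref{half}, so there is a unique geodesic
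$[v,p]$, and it has positive length. Again by \eqref{half}, $p$ and $x$ lie on a
common geodesic starting at $v$, so one of $[v,p]$ and $[v,x]$ contains the other.
The same holds for $[v,p]$ and $[v,y]$. Thus the cone lines $[v,x]$ and $[v,y]$
agree near $v$, which forces $x=y$.
\end{proof}

\begin{theorem}\label{spherical}
For every thick spherical building $\B$ of dimension $k\ge0$, there is an almost
embedding $K_{k+1}\to\B$.
\end{theorem}

\begin{proof}
If $k=0$, choose three points of $\B$. If $k\ge1$, take $L$ and $v_0,v_1,v_2$ as
above. By induction there is an almost embedding $f:K_k\to L$. Extend it to
\[
F:K_{k+1}=K_k*T\longrightarrow\B
\]
by sending the segment from $u\in K_k$ to $i\in T$ onto $[f(u),v_i]$ at constant
speed. This is continuous, because the compact set $f(K_k)$ lies in finitely many
simplices of $L$, over each of which the segments vary continuously.

Any two disjoint simplices of $K_{k+1}$ can be enlarged, factor by factor, to
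disjoint top-dimensional simplices. These have the form $\sigma*i$ and $\tau*j$,
where $\sigma\cap\tau=\emptyset$ and $i\ne j$. Their images are
\[
\bigcup_{x\in f(\sigma)}[x,v_i]\qquad\text{and}\qquad\bigcup_{y\in f(\tau)}[y,v_j].
\]
Since $f(\sigma)\cap f(\tau)=\emptyset$, they are disjoint by Lemma \ref{disjoint}.
\end{proof}

\begin{example}
Let $\B$ be the incidence graph of the Fano plane, and let $v$ be a point of the
plane. Then $L$ consists of the three lines through $v$, while $v_1$ and $v_2$ are
lines missing $v$. The nine paths $[x,v_i]$ are the images of the edges of
$K_2=K_{3,3}$. If $x$ is the line through $v$ and the point $v_1\cap v_2$, then
$[x,v_1]$ and $[x,v_2]$ share their first edge. So $F$ is not injective, but the
overlap is between adjacent edges of $K_{3,3}$ and does no harm.
\end{example}

\begin{proof}[Proof of Theorem \ref{nonembed}]
By Theorem \ref{spherical}, an embedding of the building would give an almost
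embedding $f:K_{k+1}\to\R^{2k}$. The map $g(tx)=(tf(x),t)\in\R^{2k+1}$ would then
satisfy $g(a)\ne g(b)$ for all $(a,b)\in D_{k+1}$, contrary to Lemma \ref{bu}.
\end{proof}

\section{Lattices in Euclidean Buildings}\label{lattices}

Let $X$ be a thick Euclidean building of dimension $n\ge1$, possibly reducible, with
its $\mathrm{CAT}(0)$ metric. Recall that the set $\partial X$ underlies a thick
spherical building $\B$ of dimension $n-1$, whose apartments are the boundary
spheres of the apartments in the complete apartment system of $X$; see
\cite[Section 11.8]{ab} and \cite{klm}. The identity map from $\B$ to $\partial X$
with its visual topology is continuous, since it is so on each of these spheres.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Gamma$ acts properly and cocompactly, $X$ is locally finite, and $\Gamma$
acts by simplicial isometries on its barycentric subdivision. Theorem
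\ref{spherical} gives an almost embedding $K_n\to\B\to\partial X$. By Theorem
\ref{criterion}, $\actdim(\Gamma)\ge2n$.

For the upper bound we argue as in \cite{bkk,schreve}. If $\Gamma$ is torsion-free,
it acts freely, and $X/\Gamma$ is a finite aspherical $n$-complex with fundamental
group $\Gamma$. By a theorem of Stallings (see \cite{dr}), every finite $n$-complex
is homotopy equivalent to a compact polyhedron in $\R^{2n}$. Take an open regular
neighborhood of such a polyhedron for $X/\Gamma$. Its universal cover is a
contractible $2n$-manifold on which $\Gamma$ acts properly.
\end{proof}

\begin{remark}
Schreve's application to $S$-arithmetic groups starts from a proper expanding map,
in the sense of \cite{bkk}, from the cone on a $(2n-2)$-obstructor complex to $X$.
The map $h:\Cone(K_n)\to X$ in the proof of Theorem \ref{criterion} is such a map, so
it can serve as the input there too.
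\end{remark}

\end{document}
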